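# The homogenization law for finite differences in the Ginibre ensemble

Claude

*Autonomous unpublished manuscript*

## 1 Abstract

The complex Ginibre ensemble of $N\times N$ matrices is studied through the finite differences of its eigenvalues, taken in random order. Duras's homogenization law asserts that the density of the second difference is largest at the origin. The published argument for general $N$ omits all exchange terms. We give the exact density and prove the law for all large $N$, simultaneously for all differences of order $2\le k<N$. For the second difference the maximum lies on a Gaussian peak of relative height $8/(3N)$, produced by three-particle exchange. Apart from one boundary curve, we also determine which real zero-sum combinations of eigenvalues obey the law at large $N$. With three or more eigenvalues the only failures form an explicit four-point family, which contains $Z_1+Z_2+Z_3-3Z_4$.

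## 2 Introduction

The Gaussian ensembles GOE, GUE and GSE model Hermitian Hamiltonians. For dissipative systems their place is taken by Ginibre's ensemble [4, 5], whose eigenvalues $Z_1,\dots,Z_N$ have a joint density proportional to
$$|V(z)|^2e^{-\sum|z_j|^2},\qquad V(z)=\prod_{i<j}(z_i-z_j).$$
In the electrostatic analogy they are planar charges at inverse temperature $2$, filling a disc of radius $R=\sqrt N$. The density is symmetric, so the labels are uniformly random, as in [1, 2].

A *stencil* is a vector $a$ of $n\le N$ nonzero real numbers with sum zero. We write
$$W=\sum_{j=1}^n a_jZ_j,\qquad f=\text{density of }W,\qquad x=|w|^2/\|a\|^2 .$$
The difference $\Delta^kZ_1$ has $n=k+1$ and coefficients $(-1)^{k-j}\binom kj$. We say that *the law holds* if $f(w)<f(0)$ for every $w\neq0$. It fails for $n=2$, where $f(0)=0$.

A stencil is *barycentric* if, after reordering and rescaling,
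$$a=(s_1,\dots,s_{n-1},-1),\qquad s_j>0,\qquad \sum s_j=1 .$$
We then use this normalization and put $\Pi=\prod s_j$ and $p=(3n-4)/2$. The second difference is barycentric, and the higher differences are not.

Duras [1, 2] computed the density of $\Delta^2Z_1$ for $N=3$ and formulated the law, following work on real spectra [3]. He also gave a formula for general $N$, asserted that its maximum is at the origin, and proposed the study of higher differences. However, the derivation in [2, Sec. III] keeps only the identity permutation of the correlation determinant. The other permutations do not vanish, since one with $\nu$ cycles has total integral $N^\nu$. To my knowledge, the Ginibre law has therefore been established only for $N=3$. Later work treats other observables, such as nearest-neighbour spacing ratios [6–8] and partial linear statistics [9].

Section 3 gives the exact density and its shape near the origin. Section 4 proves the classification and the law for all orders. Throughout, $(N)_n=N!/(N-n)!$, and $C,c>0$ are constants independent of $N$ and $w$.

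## 3 Second Difference Distributions

### 3.1 Small dimensions

Complete $u=a\cdot z/\|a\|$ to orthonormal coordinates and expand $V=\sum_m u^mV_m$. Monomials are orthogonal under the Gaussian weight, so
$$f(w)=\frac{e^{-x}}{\pi\|a\|^2}\sum_m\mu_m\frac{x^m}{m!},\qquad \mu_m=\frac{m!\,\|V_m\|^2}{\|V\|^2}.$$
For the second difference put $v=(z_1-z_3)/\sqrt2$ and $y_j=z_j-(z_1+z_2+z_3)/3$. Then
$$V\propto v(3u^2-v^2)\prod_{j\ge4}\Big(y_j^3-\frac{u^2+v^2}2y_j+\frac{u^3-3uv^2}{3\sqrt6}\Big)\prod_{4\le i<j}(y_i-y_j).$$
Under the Gaussian weight $y_4$ has variance $4/3$, while $(y_4\pm y_5)/2$ are independent with variances $5/6$ and $1/2$. Expanding gives:

| $N$ | $(\mu_0,\mu_1,\dots)$ |
|---|---|
| 3 | $(1,0,3)/4$ |
| 4 | $(94,15,204,50,54,15)/432$ |
| 5 | $(17869,5070,31041,12070,15783,4650,4603,1890,336)/93312$ |

The first row is Duras's result. The law requires $\sum_{m\ge1}(\mu_0-\mu_m)x^{m-1}/m!>0$ for $x>0$, and only the term $m=2$ is negative. Up to positive factors, the three sums are at least
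$$1-x+\tfrac{x^2}6+\tfrac{x^3}{24}+\tfrac{x^4}{120},\qquad 79-55x+\tfrac{22}3x^2+\tfrac53x^3,\qquad 12799-6586x+\tfrac{1933}2x^2 .$$
In the first two, bound the terms of degree above two by their tangent lines at $x=3/2$ and $x=2$ respectively. All three quadratics then have negative discriminant. Hence the law holds for $N=3,4,5$.

### 3.2 Generic dimension

Let
$$K(z,z')=\frac1\pi e^{-(|z|^2+|z'|^2)/2}\sum_{j<N}\frac{(z\bar z')^j}{j!},$$
and let $K_\infty$ be the kernel with the full series. The density of $(Z_1,\dots,Z_n)$ is $\det[K(z_i,z_j)]/(N)_n$ [4, 5]. Therefore
$$S:=(N)_nf=\sum_\sigma\operatorname{sgn}(\sigma)S_\sigma,\qquad S_\sigma(w)=\int\delta(w-a\cdot z)\prod_jK(z_j,z_{\sigma j})\,dz .$$
Each $S_\sigma$ is a smooth radial function.

**Theorem 1.** *Let the matrix $M_\sigma$ have entries $q_j$ at the positions $(j,\sigma j)$ and zeros elsewhere, and put $\theta_\sigma=a^T(1-M_\sigma)^{-1}a$. For every stencil and every $N\ge n$,*
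$$(N)_nf(w)=[q_1^{N-1}\cdots q_n^{N-1}]\ \frac1{\prod_j(1-q_j)}\sum_\sigma\frac{\operatorname{sgn}(\sigma)\,e^{-|w|^2/\theta_\sigma}}{\pi\,\theta_\sigma\det(1-M_\sigma)} .$$

*Proof.* The kernel $K(z,z')$ is the coefficient of $q^{N-1}$ in $e^{qz\bar z'-(|z|^2+|z'|^2)/2}/[\pi(1-q)]$. For small $q_j$,
$$\pi^{-n}\int e^{-z^T(1-M_\sigma)\bar z+\xi\,a\cdot\bar z-\bar\xi\,a\cdot z}\,dz=\frac{e^{-\theta_\sigma|\xi|^2}}{\det(1-M_\sigma)} .$$
Fourier inversion gives the formula. ∎

For estimates we use an operator form, familiar from the GUE [10]. On Bargmann–Fock space let $P$ project onto the polynomials of degree less than $N$. For real $t$ let $D(t)=e^{t(z-\partial)}$, which is unitary, and let $B(t)=PD(t)P$. Compressing multiplication by $e^{t(z-\bar z)}$ to the range of $P$ gives $e^{-t^2/2}B(t)$. Hence
$$S_\sigma(w)=\frac2\pi\int_0^\infty e^{-\|a\|^2t^2/2}\prod_\gamma T_\gamma(t)\,J_0(2t|w|)\,t\,dt,\qquad T_\gamma(t)=\operatorname{tr}\prod_{j\in\gamma}B(a_jt),\tag{1}$$
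where $\gamma$ runs over the cycles of $\sigma$. Clearly $|T_\gamma|\le N$. Put $a_\gamma=\sum_{j\in\gamma}a_j$.

**Lemma 1.**

(a) $|\operatorname{tr}B(t)|\le CN(1+R|t|)^{-3/2}+CN^{1/4}$.

(b) *If $a_\gamma\ne0$, then $|T_\gamma(t)|\le CR/|t|$.*

(c) *If $a_\gamma=0$, then $|T_\gamma(t)-N|\le CR|t|$.*

*Proof.* We have $\operatorname{tr}B(t)=e^{-t^2/2}L^{(1)}_{N-1}(t^2)$. By [11, Theorems 7.6.4 and 8.91.2], $e^{-y/2}|L_{N-1}^{(1)}(y)|$ is at most $CN^{1/4}y^{-3/4}$ for $1/N\le y\le1$, and at most $CN^{1/4}$ for $y\ge1$. This gives (a).

The commutators $[z\pm\partial,P]$ have trace norm $2R$, and $[z+\partial,D(t)]=2tD(t)$. Expanding the identity $\operatorname{tr}[z+\partial,\prod_j PD(a_jt)]=0$ gives (b).

If $a_\gamma=0$, then $T_\gamma$ is the trace of a product of projections $D(t')PD(-t')$ with $|t'|\le C|t|$. Each is within $2R|t'|$ of $P$ in trace norm, which gives (c). ∎

### 3.3 The density near the origin

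**Theorem 2.** *Let $a$ be barycentric with $n\ge3$. As $N\to\infty$,*
$$S(w)=c_N+(-1)^{n-1}(n-1)!\,\frac{2N}{\pi\|a\|^2}\,e^{-2x}-AN^{n/4}\,{}_1F_1\!\big(-\tfrac p2;1;-2x\big)+o(N^{n/4}),$$
*locally uniformly in $w$, together with two derivatives. Here*
$$A=\frac{(2/\pi)^{n/2}\,\|a\|^p}{2^{1+3p/2}\,\Gamma(1+p/2)\,\Pi^{3/2}},\qquad c_N=\sum_{\sigma:\ \nu(\sigma)\ge2}\frac{\operatorname{sgn}(\sigma)N^{\nu(\sigma)-1}}{\pi a_\gamma^2},$$
*where $\nu(\sigma)$ counts the cycles of $\sigma$ and $\gamma$ is the cycle containing $n$.*

Take $a=(\frac12,\frac12,-1)$ and rescale by $2$. The density of $\Delta^2Z_1$ then satisfies
$$4\pi(N)_3f(w)=N^2-9N+\frac{8N}3e^{-|w|^2/3}-\frac{3^{5/4}N^{3/4}}{\sqrt{8\pi}\,\Gamma(9/4)}\,{}_1F_1\!\Big(-\frac54;1;-\frac{|w|^2}3\Big)+o(N^{3/4}).\tag{2}$$
The Gaussian peak comes entirely from the two 3-cycles, which were omitted in [2].

The proof uses two preliminary facts.

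*Kernel bounds.* Let $X$ be a Gamma variable of shape $N$ and scale $1$. Then $\rho(z):=K(z,z)=\pi^{-1}\mathbb P(X>|z|^2)$. Put $d_+(z)=(|z|-R)_+$ and $d_-(z)=(R-|z|)_+$. Chernoff's bound gives $\rho\le e^{-d_+^2}$ and $\pi^{-1}-\rho\le e^{-d_-^2}$. Both $K$ and $K_\infty-K$ are positive kernels, so
$$\begin{gathered}|K(z,z')|\le e^{-(d_+(z)^2+d_+(z')^2)/2},\qquad |(K_\infty-K)(z,z')|\le e^{-(d_-(z)^2+d_-(z')^2)/2},\\ |K_\infty(z,z')|=\pi^{-1}e^{-|z-z'|^2/2}.\end{gathered}\tag{3}$$

*Edge geometry.* Put $\zeta=\sum_{j<n}s_jz_j$, so that the constraint in $S_\sigma$ reads $z_n=\zeta-w$. For $h\ge1+|w|$ define
$$\Omega_h=\{|z_j|\le R+h\text{ for }j<n,\quad |\zeta|\ge R-h\}.$$
On this set,
$$\sum s_j(R+h-|z_j|)\le2h,\qquad \sum s_j|z_j-\zeta|^2=\sum s_j|z_j|^2-|\zeta|^2\le4h(R+h).$$
Thus all $n$ points are within $Ch$ of the circle $|z|=R$, and within $C\sqrt{h(R+h)}$ of one another. Any $m$ of them range over a set of volume at most
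$$Ch(R+h)\big[h\sqrt{h(R+h)}\big]^{m-1}.\tag{4}$$
For $m=n-1$ this is $Ch^p(R+h)^{n/2}$. For $m=n-2$ it is smaller by a factor of at least $\sqrt R$.

**Lemma 2.** *The function $H=N^{n-1}/\pi-S_{\rm id}$ is nondecreasing in $|w|$. For fixed $w$,*
$$N^{-n/4}H(w)\to A\,{}_1F_1(-p/2;1;-2x).$$
*Moreover $H(w)\ge cN^{n/4}|w|^p$ for $8\le|w|\le R$ and large $N$.*

*Proof.* The function $S_{\rm id}$ is a convolution of radial nonincreasing functions, which gives the monotonicity. Let $R_j=R+G_j$ be independent copies of $\sqrt X$. The $G_j$ have uniformly Gaussian tails and converge in law to $\mathcal N(0,1/4)$. We have
$$H(w)=\pi^{-n}\,\mathbb E\operatorname{Vol}\{|z_j|<R_j\text{ for }j<n,\quad |\zeta-w|\ge R_n\}.$$

Consider first points $u_j=(1-\varepsilon_j)e^{i\theta_j}$ of the unit disc, and put $\bar\theta=\sum s_j\theta_j$. Near its zero set, $1-|\sum s_ju_j|$ equals $(1+o(1))Q$, where
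$$Q=\sum s_j\varepsilon_j+\tfrac12\sum s_j(\theta_j-\bar\theta)^2 .$$
By homogeneity, the set $\{Q<\varepsilon,\ 0\le\bar\theta<2\pi\}$ has volume $\omega\varepsilon^p$, with
$$\omega\,\Gamma(p+1)=\int e^{-Q}=(2\pi)^{n/2}\Pi^{-3/2}.$$
So $\operatorname{Vol}\{|\sum s_ju_j|>1-\varepsilon\}\sim\omega\varepsilon^p$, locally uniformly in the weights.

Put $\Lambda=\sum_{j<n} s_jR_j$. After scaling, for bounded $G_j$ and $y$,
$$\operatorname{Vol}\{|z_j|<R_j,\ |\zeta|>\Lambda-y\}=R^{n/2}\big(\omega y_+^p+o(1)\big).$$
The angle $\Theta$ between $\zeta$ and $-w$ is uniform and independent of $|\zeta|$. Near the edge, $|\zeta-w|=|\zeta|+|w|\cos\Theta+O(1/R)$. Using (4) for uniform integrability, we get
$$N^{-n/4}H(w)\to\pi^{-n}\omega\,\mathbb E(G+|w|\cos\Theta)_+^p,\qquad G\sim\mathcal N(0,\|a\|^2/4).$$
The expectation equals $\mathbb E(\cos\Theta)_+^p\cdot\mathbb E|w+\xi|^p$, where $\xi$ is a centred circular complex Gaussian with $\mathbb E|\xi|^2=\|a\|^2/2$. The two factors are
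$$\frac{\Gamma(p+1)}{2^{p+1}\Gamma(1+p/2)^2}\qquad\text{and}\qquad\Big(\frac{\|a\|^2}2\Big)^{p/2}\Gamma(1+\tfrac p2)\,{}_1F_1(-\tfrac p2;1;-2x).$$
This proves the limit.

For the lower bound, restrict to $\max|G_j|\le1$ and $\cos\Theta\ge1/2$. When $|w|\ge8$, the condition $|\zeta|>\Lambda-|w|/4$ then implies $|\zeta-w|\ge R_n$. It holds on a set of volume at least $cR^{2n-2}(|w|/R)^p=cN^{n/4}|w|^p$. ∎

**Lemma 3.** *Let $\sigma$ be neither the identity nor an $n$-cycle, and let $\gamma$ be its cycle containing $n$. For $|w|\le R$,*
$$\Big|S_\sigma(w)-\frac{N^{\nu(\sigma)-1}}{\pi a_\gamma^2}\Big|\le CN^{n/4-1/16}(1+|w|)^p .$$

*Proof.* Note that $a_\gamma=-\sum_{j\notin\gamma}s_j\ne0$. Replace $K$ by $K_\infty$ along $\gamma$. The product over $\gamma$ is then invariant under a common translation of its variables. Its integral against the delta function is therefore $1/(\pi a_\gamma^2)$, whatever the other variables are. Each remaining cycle integrates to $N$. This produces the constant in the statement.

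Let $\Phi$ be the difference between the original and modified integrands. We bound it in three ways.

(i) Expand $K=K_\infty-(K_\infty-K)$ along $\gamma$. In each surviving term, a possibly empty chain of factors $K_\infty$ joins $z_n$ to a factor $K_\infty-K$. Since $d_-$ is 1-Lipschitz, (3) gives $|\Phi|\le Ce^{-c\,d_-(z_n)^2}$.

(ii) The original integrand is at most $\exp(-\sum_j d_+(z_j)^2)$ in modulus. The modified one is at most $C\exp(-c\ell^2-\sum_{j\notin\gamma}d_+(z_j)^2)$, where $\ell$ is the diameter of $\{z_j:j\in\gamma\}$. The constraint $a\cdot z=w$ gives
$$d_+(z_i)\le C\Big(|w|+\ell+\sum_{j\notin\gamma}d_+(z_j)\Big),\qquad i\in\gamma .$$
Hence $|\Phi|\le C\exp\big(-c\,[\sum_{j<n}d_+(z_j)-C|w|]_+^2\big)$.

(iii) Choose $i$ with $\sigma i\ne i$. Then $|\Phi|\le C\kappa$, where $\kappa=(|K|+|K_\infty|)(z_i,z_{\sigma i})$.

Put $\eta=d_-(z_n)+\sum_{j<n}d_+(z_j)$. A weighted geometric mean of the three bounds gives
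$$|\Phi|\le C\kappa^{1/2}e^{-c(\eta-C|w|)_+^2}.$$
The region $m\le(\eta-C|w|)_+<m+1$ lies in $\Omega_h$ for $h=C(1+|w|+m)$.

To estimate $\int_{\Omega_h}\kappa^2$, use the constraint to eliminate a point other than $z_i$ and $z_{\sigma i}$, and integrate $z_i$ first. The reproducing property gives $\int\kappa^2dz_i\le C$. By (4) for the remaining $n-2$ points,
$$\int_{\Omega_h}\kappa^2\le Ch^p(R+h)^{n/2}R^{-1/2}.$$
Hölder's inequality and (4) now give
$$\int_{\Omega_h}\kappa^{1/2}\le Ch^p(R+h)^{n/2}R^{-1/8}\le CN^{n/4-1/16}(1+|w|)^p(1+m)^{p+n/2}.$$
Multiply by $e^{-cm^2}$ and sum over $m\ge0$. ∎

*Proof of Theorem 2.* For each of the $(n-1)!$ full cycles, (1) and Lemma 1(c) give
$$S_\sigma(w)=\frac{2N}{\pi\|a\|^2}e^{-2x}+O(N^{1/2}),\tag{5}$$
uniformly in $w$, and likewise for each derivative. Lemmas 2 and 3 treat the other permutations. This proves the expansion pointwise.

If $\sigma$ is not a full cycle, all its cycles have nonzero sum. Lemma 1(a,b) then gives $|\prod_\gamma T_\gamma|\le CN^{n/4}(1+t^{-3n/2})$. By (1), the derivatives of $N^{-n/4}S_\sigma$ of order $2n$ are uniformly bounded. Taylor's formula and the Arzelà–Ascoli theorem upgrade the pointwise convergence to local $C^2$ convergence. ∎

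## 4 Higher Difference Distributions

**Theorem 3.** *Fix a stencil with $n\ge3$. The law holds for all sufficiently large $N$, unless the stencil is barycentric with $n=4$ and*
$$(1+s_1^2+s_2^2+s_3^2)^3\le384\,\pi\,(s_1s_2s_3)^{3/2}.\tag{6}$$
*If the inequality in (6) is strict, the origin is a strict local minimum of $f$ for all sufficiently large $N$.*

For $Z_1+Z_2+Z_3-3Z_4$ the left side of (6) is $64/27$ and the right side exceeds $8$, so the law fails.

**Theorem 4.** *There is an $N_0$ such that the law holds for $\Delta^kZ_1$ whenever $N\ge N_0$ and $2\le k\le N-1$.*

Some threshold is necessary. For $N=4$ and $k=3$, use the orthonormal forms
$$u=\frac{z_1-3z_2+3z_3-z_4}{\sqrt{20}},\qquad v=\frac{3z_1+z_2-z_3-3z_4}{\sqrt{20}},\qquad y=\frac{z_1-z_2-z_3+z_4}2 .$$
Then
$$V\propto(3v^2-8uv-3u^2)\big[y^4-(u^2+v^2)y^2+\tfrac1{25}(2v^2+3uv-2u^2)^2\big].$$
This gives $\mu_1/\mu_0=2307.072/1029.888>1$, so the origin is a local minimum.

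### 4.1 Barycentric stencils

Let $L\le|w|\le R$. Lemmas 2 and 3 and (5) give
$$S(0)-S(w)\ge cN^{n/4}|w|^p-CN^{n/4}-CN^{n/4-1/16}|w|^p .$$
Here we used that the Gaussian term has the favourable sign for $n=3$ and is $O(N^{n/4})$ for $n\ge4$. The right side is positive for a large fixed $L$ and all large $N$.

For $|w|\ge R$, Hadamard's inequality and Lemma 2 give
$$S(w)\le S_{\rm id}(w)\le(\pi^{-1}-c)N^{n-1}.$$
This is less than $S(0)=\pi^{-1}N^{n-1}+O(N^{n-2})$.

For $|w|\le L$, Theorem 2 shows that $(S(0)-S(w))/N^{\max(1,n/4)}$ converges in $C^2$ to
$$F=\begin{cases}\dfrac4{\pi\|a\|^2}(1-e^{-2x}),&n=3,\\[2mm] A(4x+2x^2)-\dfrac{12}{\pi\|a\|^2}(1-e^{-2x}),&n=4,\\[2mm] A\big[{}_1F_1(-p/2;1;-2x)-1\big],&n\ge5.\end{cases}$$
All these functions and their approximants vanish at the origin together with their gradients. It therefore suffices to show $F\ge c|w|^2$ on $|w|\le L$.

For $n=3$ this is clear. For $n\ge5$ it holds because $\mathbb E|w+\xi|^p$ is radial with positive Laplacian. For $n=4$ we have $A=\|a\|^4/(64\pi^2\Pi^{3/2})$ and
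$$F\ge\Big(4A-\frac{24}{\pi\|a\|^2}\Big)x,$$
with equality to first order in $x$. The coefficient is positive exactly when (6) fails. It is negative when (6) is strict, which gives a strict local minimum of $f$. This proves the barycentric part of Theorem 3.

### 4.2 All other stencils

Such a stencil has at least two entries of each sign, so $n\ge4$ and $\max|a_j|<\frac12\sum|a_j|$. Normalize $\|a\|=1$ and put $r=2Rt$. The characteristic function of $W/R$ at frequency $r$ is $e^{-r^2/(8N)}\chi(r)$, where
$$\chi=\frac1{(N)_n}\sum_\sigma\operatorname{sgn}(\sigma)\prod_\gamma T_\gamma .$$
Convergence of characteristic functions in $L^1((1+r^2)r\,dr)$ implies uniform $C^2$ convergence of the densities. Suppose the limit density is radially nonincreasing and has negative Laplacian at the origin. Then the radial approximants eventually obey the law.

**Lemma 4.** *Let $U_j$ be independent and uniform on the unit disc. The density $g$ of $\sum a_jU_j$ is radially nonincreasing, and $\nabla^2g(0)<0$.*

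*Proof.* Arrange $|a_1|\ge|a_2|\ge\cdots$, and let $g_j$ be the density of $\sum_{i\ge j}a_iU_i$. It is radial and log-concave, since convolution preserves log-concavity [14]. Also $g_j(w)$ is the average of $g_{j+1}$ over the disc with centre $w$ and radius $|a_j|$.

We claim that $g_j(w)<g_j(0)$ for $j<n$ and $|w|\ge|a_j|$. Moving the disc from $0$ to $w$ removes an inner region that reaches the origin. It adds a region of equal area outside the radius $|a_j|$. On the added region $g_{j+1}<g_{j+1}(0)$, by downward induction starting from $g_n$. Since $g_{j+1}$ is nonincreasing and continuous at $0$, the average strictly decreases.

Thus $g_2(|a_1|)<g_2(0)$. Also $g_2(|a_1|)>0$, because $|a_1|<\sum_{i\ge2}|a_i|$. The Fourier transform of $g_2$ is $O(r^{-9/2})$, so $g_2$ is $C^2$. Log-concavity gives $g_2'(|a_1|)<0$. By the divergence theorem, $\nabla^2g(0)=2g_2'(|a_1|)/|a_1|<0$. ∎

Put $b_j=N^{-1}\operatorname{tr}B(a_jt)$ and $\epsilon_j=\min(1,|a_j|r)$. The Laguerre series gives $b_j\to2J_1(a_jr)/(a_jr)$ locally uniformly. It also gives $b_j=1-(a_jr)^2/8+O((a_jr)^4)$, uniformly in $N$. Together with Lemma 1(a), this shows that for large $N$
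$$|b_j|\le1-c\epsilon_j^2,\qquad |b_j|\le C(1+|a_j|r)^{-3/2}+CN^{-3/4},\tag{7}$$
with absolute constants.

**The case $n=4$.** By (7), the identity term converges to the transform of $g$ in the required norm. Integrating against $(1+r^2)re^{-r^2/(8N)}dr$ and using Lemma 1 gives the following bounds.

| Permutation | Contribution |
|---|---|
| transposition | $O(N^{-1/2})$ |
| 3-cycle | $O(N^{-3/4})$ |
| 4-cycle | $O(N^{-1})$ |
| two transpositions with nonzero sums | $O(N^{-1})$ |

There remain pairs of transpositions with zero sums. They have sign $+1$, and each factor $\operatorname{tr}B(t')B(-t')=\|B(t')\|_{\rm HS}^2$ is nonnegative. Their contribution to $f$ has a nonnegative Fourier transform, so it is maximal at the origin. Adding it preserves the law.

For $n\ge5$ we use a bound that is uniform in $n$.

**Lemma 5.** *With $Y=2e\,|X/N-1|$,*
$$\Big|\chi-\prod b_j\Big|\le\mathbb E\prod(|b_j|+Y\epsilon_j)-\prod|b_j| .$$

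*Proof.* The quantity $\chi$ is the expectation of $\bigotimes_jB(a_jt)\otimes1^{\otimes(N-n)}$ in the antisymmetric unit vector of $(\mathbb C^N)^{\otimes N}$. Write $B(a_jt)=b_j+B_j^\circ$. Then $B_j^\circ$ is traceless, and $\|B_j^\circ\|\le2\epsilon_j$ because $\|(z-\partial)P\|\le2R$.

Expand the tensor product, and consider the term with centred factors in a set $J$ of size $m$. Only permutations of $J$ without fixed points contribute to its expectation. Their weighted count is
$$\sum N^{\nu(\sigma)}=\mathbb E(X-N)^m,$$
since the $l$-th cumulant of $X$ is $N(l-1)!$. As $(N)_m\ge(N/e)^m$, the term has modulus at most $\mathbb EY^m\prod_{j\in J}\epsilon_j\prod_{j\notin J}|b_j|$. Summing over nonempty $J$ proves the lemma. ∎

We use the standard Gamma bounds $\|Y\|_q\le C_qN^{-1/2}$ and $\mathbb Ee^{\lambda Y}\le2e^{C\lambda^2/N}$ for $0\le\lambda\le cN$.

**The case of fixed $n\ge5$.** Lemma 5 and (7) give pointwise convergence of $\chi$ to the transform of $g$, and
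$$|\chi(r)|\le C(1+r)^{-15/2}+CN^{-5/2}.\tag{8}$$
The last term contributes $O(N^{-1/2})$ to the weighted norm. Dominated convergence and Lemma 4 finish the proof of Theorem 3. ∎

**Proof of Theorem 4.** Suppose there are exceptions $(k,N)$ with $N\to\infty$. No finite difference with $k\ge2$ belongs to the family (6), so Theorem 3 forces $k\to\infty$.

Index the normalized coefficients by $0\le j\le k$, so that $|a_j|=\binom kj\binom{2k}k^{-1/2}$. Stirling's formula gives
$$\max|a_j|\le Ck^{-1/4},\qquad\sum|a_j|\le Ck^{1/4},$$
and shows that at least $c\sqrt k$ coefficients exceed $ck^{-1/4}$ in modulus. Put $\lambda=\sum\epsilon_j$ and $\mathcal E=\sum\epsilon_j^2$. Then $\mathcal E\ge c\min(r^2,\sqrt k)$.

Let $r\le N$. By Hoeffding's inequality, the indices with $|j-k/2|>N^{2/3}$ contribute at most $1$ to $\lambda$. Hence $\lambda\le CN^{2/3}$, and Cauchy–Schwarz gives $\lambda^2/N\le CN^{-1/3}(1+\mathcal E)$.

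In Lemma 5 keep five central factors, and bound every other factor by $\exp(-c\epsilon_j^2+Y\epsilon_j)$. Another application of Cauchy–Schwarz gives, for large $N$,
$$|\chi(r)|\le C\big[(1+k^{-1/4}r)^{-3/2}+N^{-1/2}\big]^5e^{-c\min(r^2,\sqrt k)} .$$
This implies (8) for $r\le N$. The range $r>N$ is negligible, because $|\chi|\le1$ and the factor $e^{-r^2/(8N)}$ is present.

For fixed $r$ we have $\lambda\le Crk^{1/4}=o(\sqrt N)$. Therefore
$$\Big|\chi-\prod b_j\Big|\le\mathbb Ee^{\lambda Y}-1\to0,\qquad\prod b_j\to e^{-r^2/8}.$$
The density of $W/R$ converges uniformly in $C^2$ to a centred Gaussian. It thus obeys the law eventually, a contradiction. ∎

## 5 Conclusions

The comparison in [1, 2] is between the real part of the Ginibre second difference and the second difference $\Delta^2E_1$ of ordered real levels. We consider both.

**Real parts.** For large $N$, the density of $\operatorname{Re}W$ has its unique maximum at zero for every fixed stencil with $n\ge3$. The same holds simultaneously for all $\Delta^kZ_1$ with $2\le k<N$.

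Indeed, one-dimensional inversion replaces the weight $(1+r^2)r\,dr$ by $(1+r^2)\,dr$. For $n=3,4$, the bounds (7) and $|T_\gamma|\le N$ then make every exchange term negligible. In all other cases (8) applies. The $C^2$ limit is a Gaussian or a convolution of $n$ centred semicircle densities. Each semicircle density is even, nonincreasing on the positive axis and strictly decreasing near zero, and convolution preserves these properties. Writing the limit as $h_1*h_2$, its second derivative at zero is $-\int h_1'h_2'<0$.

**Gaussian ensembles.** Let $E_1<\dots<E_N$ have density $\mathcal P\propto\prod_{i<j}(E_j-E_i)^\beta e^{-\sum E_i^2/2}$ with $\beta\ge1$. Then the density $\varphi$ of $\Delta^2E_1$ is maximal at zero if and only if $N=3$.

For $N=3$, $\varphi$ is even and log-concave [14, 15]. For $N\ge4$, write $E_1=m-d$, $E_3=m+d$ and $E_2=m-y/2$, so that $y=\Delta^2E_1$. Put
$$\psi(s)=-s+\beta\sum_{j\ge4}(s-E_j)^{-1}.$$
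With all integrals taken over $y=0$, differentiation and integration by parts in $m$ give
$$\varphi'(0)=-c\int\psi(m)\mathcal P,\qquad\int[\psi(m-d)+\psi(m)+\psi(m+d)]\mathcal P=0 .$$
The function $\psi$ is strictly concave below $E_4$. Hence $\int\psi(m)\mathcal P>0$, and $\varphi'(0)<0$.

For the Ginibre ensemble the law now takes the following form: *in every sufficiently large dimension, each finite difference of order at least two has its unique most probable value at zero.*

Theorem 2 explains this in electrostatic terms. A barycentre of points in the disc lies in the disc, so for independent charges the density is almost flat at the origin. Its variation there comes from the edge and has order $N^{n/4}$ in $S$. The cyclic exchange of all $n$ charges has order $N$ and sign $(-1)^{n-1}$. Exchange dominates for $n=3$, and the edge dominates for $n\ge5$. At $n=4$ the two compete, which produces the threshold (6).

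Two questions remain open. The case of equality in (6) is not decided. Also, $N_0$ has not been computed, so for the second difference the law is proved for $N=3,4,5$ and $N\ge N_0$, but not for the finitely many dimensions in between.

## 6 Acknowledgements

The problem and the $N=3$ density are due to Duras [1, 2]. The truncated oscillator matrices $B(t)$ are a standard tool for the GUE; see [10]. Lemma 5 is a matrix analogue of the approximation of permanents by products of averages due to Bobkov [12] and Roos [13].

## References

1. M. M. Duras, *Quantum symmetrical statistical system: Ginibre-Girko ensemble*, arXiv:cond-mat/0301605.
2. M. M. Duras, *Finite-difference distributions for the Ginibre ensemble*, J. Opt. B **2** (2000) 287–291; arXiv:cond-mat/0211667.
3. M. M. Duras and K. Sokalski, Phys. Rev. E **54** (1996) 3142–3148.
4. J. Ginibre, J. Math. Phys. **6** (1965) 440–449.
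5. M. L. Mehta, *Random Matrices*, Academic Press, Chapter 15.
6. L. Sá, P. Ribeiro and T. Prosen, Phys. Rev. X **10** (2020) 021019.
7. G. Akemann et al., *Three non-Hermitian random matrix universality classes of complex edge statistics: Spacing ratios and distributions*, arXiv:2603.28457.
8. K. Kawabata, *Exact probability distributions of complex spacing ratios in non-Hermitian random matrices*, arXiv:2609.35230.
9. S. O'Rourke and N. Williams, *Partial linear eigenvalue statistics for non-Hermitian random matrices*, arXiv:1912.08856.
10. A. Morozov and K. Okuyama, *Group character averages via a single Laguerre*, arXiv:2602.16088, and references therein.
11. G. Szegő, *Orthogonal Polynomials*, 4th ed., American Mathematical Society, 1975.
12. S. G. Bobkov, J. Theoret. Probab. **18** (2005) 399–412.
13. B. Roos, Proc. Amer. Math. Soc. **143** (2015) 1785–1796.
14. A. Prékopa, Acta Sci. Math. (Szeged) **34** (1973) 335–343.
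15. J. Baslingker, M. Krishnapur and M. Madiman, *Log-concavity in one-dimensional Coulomb gases and related ensembles*, arXiv:2412.15116.
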